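# Čech Complexes of Sampled Manifolds Collapse onto Triangulations, with a Dimension-Free Sampling Bound for Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Čech complex of a dense sample of a closed manifold $\Sigma\subset\mathbb R^d$ is homotopy equivalent to $\Sigma$, but its dimension is usually much too high. Attali and Lieutier showed that it collapses onto a triangulation of $\Sigma$ if $\Sigma$ is *nicely triangulable*, and they conjectured that every smooth closed manifold is. We prove their conjecture in every dimension and codimension. We also find the scales at which the collapse exists. For a noise-free sample with small covering radius $\epsilon$, they run from $(1+o(1))\epsilon$ to the reach minus $2\epsilon$, and both ends are asymptotically optimal. For hypersurfaces we obtain a sampling bound that does not depend on the dimension: a Hausdorff distance of $1/2000$ of the reach suffices. Similar results hold for Rips complexes. The proofs adapt Shewchuk's observation that tangent spaces pierce a core inside each nearby Voronoi cell.

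## 1 Introduction

The Čech complex and the Rips complex are standard ways to turn a point cloud $V$ into a topological space. If $V$ is a dense sample of a smooth closed manifold $\Sigma$, both are homotopy equivalent to $\Sigma$ over a range of scales [4, 18, 20]. They are rarely homeomorphic to $\Sigma$, because their dimension grows with the number of sample points in a ball.

The natural remedy is to simplify them by collapses. Can the collapses end at a triangulation of $\Sigma$? Homotopy equivalence does not settle this, as some contractible complexes admit no collapse at all. It is not even evident that the Čech complex contains a triangulation.

Attali and Lieutier [3] proved that the desired collapses exist if $\Sigma$ is nicely triangulable, a property recalled in Section 2. They verified it for affine subspaces, the 2-sphere, the flat torus, and surfaces $C^{1,1}$-diffeomorphic to the last two. They conjectured that it holds for all compact smooth manifolds in $\mathbb R^d$. More recently, Attali, Clémot, Dornelas, and Lieutier [2] collapsed alpha complexes onto triangulations of surfaces in $\mathbb R^3$. In higher dimensions their theorem needs hypotheses on the angles of the simplices. We know of no work that settles the conjecture.

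Our first result is a proof of the conjecture (Corollary 12). With it we show that the Čech complex of a dense, noise-free sample collapses onto a triangulation at every radius from slightly above the covering radius to slightly below the reach (Theorem 16). The theorem also covers noisy samples and Rips complexes. It assumes neither sparsity nor general position, and its constants do not depend on the ambient dimension.

Neither end of the range can be extended by a constant factor. At a radius below the covering radius, a sample can have an isolated vertex. At a radius equal to the reach, the Čech complex of a sample of a round sphere is a single simplex.

The density required by Theorem 16 deteriorates rapidly with the dimension $k$ of $\Sigma$. So do the existing guarantees for triangulating a manifold with sample points [8, 9, 12]. Our second result removes this dependence for hypersurfaces. If $V$ is within Hausdorff distance $\epsilon$ of $\Sigma$, and $\epsilon$ is at most $1/2000$ of the reach, then the Čech complex at radius $100\epsilon$ collapses onto a triangulation, whatever $k$ is (Theorem 17). To our knowledge, no dimension-free bound was known even for the existence of a triangulation inside the Čech complex.

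The geometric idea comes from Shewchuk's work on restricted Delaunay triangulations [22]. He shows that the tangent space at a point near a site $v$ pierces a normal disk lying in $v$'s Voronoi cell. Hence the restricted cell has a star-shaped projection, with a constant independent of the dimension. Restricted Delaunay triangulations are homeomorphic to well-sampled surfaces [17, 22], but this fails in higher dimensions [12, 21].

We apply the piercing idea to other diagrams. For a general manifold, we choose weights that give every *face* of a power diagram a core to be pierced. For a hypersurface, we put the sites of the power diagram on the normal segments themselves, where piercing yields a polyhedral manifold directly.

Several other ingredients are borrowed. Removing slivers with weights is due to Cheng, Dey, Edelsbrunner, Facello, and Teng [11], and to Cheng, Dey, and Ramos [12] for manifolds. Robustness through a quantitative margin, called protection, is due to Boissonnat, Dyer, and Ghosh [8]. The polyhedron of Section 6 is a power crust in the sense of Amenta, Choi, and Kolluri [1]. The collapses of Section 4 follow the approach of [3, 4] and of Bauer and Edelsbrunner [5].

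## 2 Čech complexes, samples, and nice triangulations

Let $|pq|$ denote Euclidean distance, $B(x,r)$ a closed ball, and $X^r$ the set of points within distance $r$ of $X$. Throughout, $\Sigma\subset\mathbb R^d$ is a closed (compact, boundaryless) $C^2$ manifold of dimension $k\ge1$. Its *reach* $\operatorname{rch}\Sigma$ is its distance from its medial axis. **In all lemmas and proofs we scale so that $\operatorname{rch}\Sigma=1$.**

A finite set $V\subset\mathbb R^d$ of *sites* is an *$(\epsilon,\nu)$-sample* if $\Sigma\subset V^\epsilon$ and $V\subset\Sigma^\nu$, where $0\le\nu\le\epsilon$. The *nerve* of a family of sets is the complex of its subfamilies that have a common point. The complex $\operatorname{Cech}(V,\alpha)$ is the nerve of the balls $B(v,\alpha)$, and $\operatorname{Rips}(V,\alpha)$ consists of the subsets of $V$ of diameter at most $2\alpha$.

An *elementary collapse* deletes two simplices $\sigma\subset\sigma'$, where $\sigma'$ is the only simplex properly containing $\sigma$. We write $K\searrow L$ if a sequence of these turns $K$ into $L$. A *triangulation* of $\Sigma$ is an abstract simplicial complex $T$ whose underlying space $|T|$ is homeomorphic to $\Sigma$.

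We restate the definition from [3] in our notation. A triangulation $T$ is *$(\rho,\delta)$-nice* if there are a homeomorphism $h:|T|\to\Sigma$ and a cover of $\Sigma$ by compact sets $C_w$, one per vertex, such that:

- the image under $h$ of each simplex lies in a ball of radius $\rho$;
- $h(w)\in C_w$, and $C_w$ lies in the image of the star of $w$; and
- the sets $C_w$ have nerve $T$, and so do the larger sets $\Sigma\cap(\operatorname{conv}C_w)^\delta$.

The manifold is *nicely triangulable* if, for some $c>0$, it has a $(\rho,c\rho)$-nice triangulation for every sufficiently small $\rho$.

We use two known facts. An open unit ball tangent to $\Sigma$ is disjoint from $\Sigma$ [15], and tangent spaces turn slowly [10]. For $p,q\in\Sigma$,

$$d(q,T_p\Sigma)\le \frac{|pq|^2}{2},\qquad \sin\frac{\angle(T_p\Sigma,T_q\Sigma)}2\le\frac{|pq|}2. \tag{1}$$

The next two lemmas are standard consequences. We regard $T_z\Sigma$ as a vector space with origin $z$ when convenient.

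**Lemma 1.** *For each $z\in\Sigma$ there is a $C^1$ map $f$ from the ball of radius $1/4$ in $T_z\Sigma$ to the normal space, with $f(0)=0$ and $\|Df(y)\|\le2|y|$, whose graph $\{z+y+f(y)\}$ lies in $\Sigma$ and includes $\Sigma\cap B(z,1/4)$.*

*Proof.* By (1), every chord of $\Sigma\cap B(z,1/3)$ makes an angle less than $40^\circ$ with $T_z\Sigma$. Hence the orthogonal projection onto $T_z\Sigma$ is injective on this set. It is an open map on the set's interior, and it sends points at distance $1/3$ from $z$ to points at distance more than $1/4$. So its image includes the ball of radius $1/4$. The slope bound follows from (1). ∎

**Lemma 2.** *Let $X\subset\Sigma^\nu\cap B(x,t)$, where $x\in\operatorname{conv}X$ and $t+\nu<1$. Then*
$$d(x,\Sigma)\le1-\sqrt{(1-\nu)^2-t^2}.$$
*If $t\le1/2$ and $\nu\le1/4$, this bound is at most $\nu+t^2$.*

*Proof.* Let $p$ be the point of $\Sigma$ nearest $x$. We may assume that $a=|px|$ is positive, and we have $a\le t+\nu<1$. Let $o=p+(x-p)/a$. The open unit ball centered at $o$ misses $\Sigma$, so $|vo|\ge1-\nu$ for all $v\in X$. Some $v\in X$ satisfies $(v-x)\cdot(o-x)\ge0$. For that point, $(1-\nu)^2\le|vo|^2\le t^2+(1-a)^2$, which is the first bound. It equals $\nu+t^2/\big(1-\nu+\sqrt{(1-\nu)^2-t^2}\big)$, which gives the second. ∎

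For a compact set $P$, call $s>0$ a *critical value* if some point at distance $s$ from $P$ lies in the convex hull of its nearest points in $P$.

The plan is as follows. Section 3 gives two forms of the piercing argument. Section 4 collapses the Čech complex onto the nerve of a suitable family of convex sets. Sections 5 and 6 construct such families for general manifolds and for hypersurfaces. Section 7 combines the pieces.

## 3 Tangent spaces that pierce a convex set

The first lemma abstracts the argument behind Shewchuk's star-shaped property [22, Sections 4 and 8]. If a patch's radial tangent lines all pass through the interior of a convex set, then each radial path leaves that set exactly once.

**Lemma 3.** *Let $\ell_1,\dots,\ell_m$ be affine functions on a flat $E$. Let $F$ be the set where all are nonnegative, and $F^\circ$ the set where all are positive. Let $D\subset\mathbb R^j$, $j\geq1$, be a closed ball centered at the origin. Let $G:D\to E$ be a $C^1$ map such that $G(\partial D)\cap F=\emptyset$ and*
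$$G(y)-DG(y)\,y\in F^\circ\quad\text{for all }y\in D.$$
*Then $G^{-1}(F)$ is star-shaped. It is homeomorphic to a closed $j$-ball, whose interior corresponds to $G^{-1}(F^\circ)$.*

*Proof.* For a unit vector $\xi$ and $y=t\xi$ with $t>0$,
$$\frac{d}{dt}\,\frac{\ell_i(G(t\xi))}{t}=-\frac{\ell_i\big(G(y)-DG(y)\,y\big)}{t^2}<0 .$$
Thus $\min_i\ell_i(G(t\xi))/t$ is strictly decreasing in $t$. It is positive for small $t$, since $G(0)\in F^\circ$, and it is negative on $\partial D$. So it has a unique zero $r(\xi)>0$, which is continuous in $\xi$ because the sign changes there. The map $t\xi\mapsto t\xi/r(\xi)$ is the required homeomorphism. ∎

Now let $\Sigma$ be a hypersurface. It bounds a compact region, its *inside*. Let $n_w$ be the outward unit normal at $w$, and call $o_w^\pm=w\pm n_w/4$ the *poles* of $w$. The second lemma is a quantitative version of [22, Lemma 1] for this shorter normal segment.

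**Lemma 4.** *Let $p,w\in\Sigma$, $s=|pw|$, and $b^\pm=\pm2\,n_p\cdot(o_w^\pm-p)$. Then*
$$b^\pm\ge\tfrac12-\tfrac54s^2\qquad\text{and}\qquad|b^\pm|\le\tfrac12+s^2.$$
*In particular, if $s\le1/2$, then $T_p\Sigma$ strictly separates the poles of $w$, with $o_w^+$ on the side to which $n_p$ points.*

*Proof.* The outer open unit tangent ball at either point is disjoint from the inner one at the other. Hence $|w-p\pm(n_w+n_p)|^2\ge4$ for both signs. Averaging gives $n_p\cdot n_w\ge1-s^2/2$. Now apply (1) to $b^\pm=\pm2\,n_p\cdot(w-p)+\frac12n_p\cdot n_w$. ∎

## 4 Čech and Rips complexes collapse onto nerves of convex sets

This section first reduces the scale of the complex (Lemma 6), then shrinks its balls to prescribed convex sets (Lemma 7). Both steps use a familiar criterion from discrete Morse theory [16].

**Lemma 5.** *Let $L$ be a subcomplex of a finite complex $K$. Give each $\sigma\in K\setminus L$ a value in a totally ordered set and a vertex $u(\sigma)$. Suppose that, for $\sigma,\sigma'\in K\setminus L$:*

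1. *if $\sigma\subset\sigma'$, the value of $\sigma$ is at most that of $\sigma'$, and equality implies $u(\sigma)=u(\sigma')$; and*
2. *$\sigma\cup\{u(\sigma)\}$ and $\sigma\setminus\{u(\sigma)\}$ belong to $K\setminus L$ and have the same value as $\sigma$.*

*Then $K\searrow L$.*

*Proof.* The hypotheses partition $K\setminus L$ into pairs $(\sigma,\sigma\cup\{u\})$. Delete the pairs in order of decreasing value, breaking ties by decreasing dimension. When a pair's turn comes, any simplex $\sigma\cup\{w\}$ with $w\notin\sigma\cup\{u\}$ is already gone: it has a greater value, or it belongs to a pair of equal value and greater dimension. So each deletion is an elementary collapse. ∎

**Lemma 6.** *Let $V$ be an $(\epsilon,\nu)$-sample with $\epsilon\le1/2000$. Let $0<\alpha_0\le1/2$ satisfy $\alpha_0-\alpha_0^2>\epsilon+\nu$. Then*

- *$\operatorname{Cech}(V,\alpha)\searrow\operatorname{Cech}(V,\alpha_0)$ for $\alpha_0\le\alpha\le1-2\epsilon$, and*
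- *$\operatorname{Rips}(V,\alpha)\searrow\operatorname{Cech}(V,\alpha_0)$ for $\max\{\alpha_0,13\epsilon\}\le\alpha\le0.7$.*

*Proof.* Consider a simplex $\sigma\notin\operatorname{Cech}(V,\alpha_0)$ of the larger complex. Let $B(c,t)$ be its smallest enclosing ball, and let its value be $t$. Then $c\in\operatorname{conv}\sigma$ and $\alpha_0<t\le1-2\epsilon$. In the Rips case the upper bound holds because Jung's theorem gives $t\le\sqrt2\,\alpha$.

Let $p$ be the point of $\Sigma$ nearest $c$, and let $a=|pc|$. Let $u(\sigma)=u$ be a site nearest $p$, with ties broken in a fixed order. By Lemma 2,
$$t-a\ge t-1+\sqrt{(1-\nu)^2-t^2}.$$
The right side is concave in $t$. At $t=\alpha_0$ it is at least $\alpha_0-\nu-\alpha_0^2>\epsilon$. At $t=1-2\epsilon$ it is at least $\sqrt{2\epsilon-3\epsilon^2}-2\epsilon>\epsilon$. Therefore $|cu|\le a+\epsilon<t$.

Adding or removing an interior point does not change a smallest enclosing ball, and nested simplices with equal values have the same ball. Lemma 5 now proves the first claim.

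For the second, we must also show that $|uv|\le2\alpha$ for every $v\in\sigma$. Put $r=\sqrt2\,\alpha\geq t$. If $r\le0.3$, Lemma 2 gives
$$|uv|\le t+a+\epsilon\le1.3\,r+2\epsilon\le2\alpha,$$
where the last step uses $\alpha\ge13\epsilon$.

Otherwise $0.09<r^2\le0.98$. Write $c=p+an$ with $n$ a unit normal at $p$. As $v$ is at distance at least $1-\nu$ from $p+n$, we have $2n\cdot(v-p)\le|pv|^2+2\epsilon$. With $S=r^2+2\epsilon\le0.981$, the inequality $|cv|^2\le r^2$ then gives $(1-a)|pv|^2\le S-a^2$. Hence
$$|pv|^2\le2-(1-a)-\frac{1-S}{1-a}\le2-2\sqrt{1-S}=\frac{2S}{1+\sqrt{1-S}}\le1.8\,r^2 .$$
Thus $|uv|\le1.35\,r+\epsilon<2\alpha$. ∎

**Lemma 7.** *Let $V$ be an $(\epsilon,\nu)$-sample. Let $C_1,\dots,C_m$ be nonempty compact convex sets with union $P$, and let $v_1,\dots,v_m$ be distinct sites. Suppose that*
$$P\subset\Sigma^\theta,\qquad\Sigma\subset P^\theta,\qquad C_i\subset B(v_i,\alpha-\gamma)\ \text{ for all }i,$$
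*where $\alpha,\theta,\nu\le1/4$ and $\gamma>\nu+2\theta+4\alpha^2$. Let $0\le s_0<\gamma$, and suppose that $P$ has no critical value in $(s_0,\gamma)$.*

*Then $\operatorname{Cech}(V,\alpha)$ collapses onto the nerve of the sets $C_i^{s_0}$, with $C_i^{s_0}$ represented by the vertex $v_i$.*

*Proof.* Call $v_1,\dots,v_m$ the *assigned* sites. Define convex functions $\phi_{v_i}(x)=d(x,C_i)$, and $\phi_v(x)=|xv|+\alpha$ for an unassigned site $v$. For $\sigma\in\operatorname{Cech}(V,\alpha)$, let
$$s(\sigma)=\min\Big\{\max_{v\in\sigma}\phi_v(x)\;:\;x\in\bigcap_{v\in\sigma}B(v,\alpha)\Big\}.$$
Let $x(\sigma)$ be the unique minimizer nearest the origin. The value of $\sigma$ is the pair $(s(\sigma),|x(\sigma)|)$, ordered lexicographically. Values increase weakly under inclusion, and nested simplices with equal values have the same point $x(\sigma)$.

As $C_i^{s_0}\subset B(v_i,\alpha)$ and $s_0<\gamma\le\alpha$, the simplices with $s(\sigma)\le s_0$ form the nerve in the statement. Consider any other simplex $\sigma$, and write $s=s(\sigma)$ and $x=x(\sigma)$. For each assigned $v\in\sigma$, let $y_v$ be the point of its convex set nearest $x$.

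The point $x$ lies in the convex hull of $\sigma$ and the points $y_v$. If it did not, its projection onto that hull would be strictly closer to all of these points, contradicting minimality. All of them lie within $2\alpha$ of $x$, so Lemma 2 gives
$$d(x,P)\le\nu+2\theta+4\alpha^2<\gamma. \tag{2}$$

We claim that $d(x,P)<s$. This follows from (2) if $s\ge\gamma$. If $s<\gamma$, every $v\in\sigma$ is assigned, and $|xv|\le s+\alpha-\gamma<\alpha$. So $x$ is an unconstrained local minimizer. It therefore lies in the convex hull of those $y_v$ with $|xy_v|=s$, since otherwise a small step toward that hull would lower the maximum. If $d(x,P)$ were equal to $s$, then $s$ would be a critical value in $(s_0,\gamma)$. This proves the claim.

Let $u(\sigma)=u=v_i$, where $C_i$ is the first of the sets nearest $x$. Then $\phi_u(x)<s$ by the claim, and $|xu|<\alpha$ by (2). So adding $u$ to $\sigma$ preserves its value.

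Removing $u$ preserves the value too. The set $\sigma\setminus\{u\}$ is nonempty, since another vertex attains the maximum $s$. If it had a lexicographically better point $x'$, then by convexity the points of the segment $xx'$ close to $x$ would be better than $x$ for $\sigma$. Lemma 5 applies. ∎

## 5 Every smooth closed manifold is nicely triangulable

This section shows that, with suitable weights, all faces of a restricted power diagram are balls, and that its nerve survives a thickening of the cells.

Fix $\eta\in(0,1/10]$. Let $W\subset\Sigma$ be a finite set of *nodes* with $\Sigma\subset W^\rho$ and pairwise distances at least $\eta\rho$. We assume that $\rho$ is small enough in terms of $k$ and $\eta$. Constants hidden by $O(\cdot)$ depend only on $k$ and $\eta$.

Given weights $\omega_w\in[0,\eta^2\rho^2/4]$, define
$$\pi_w(x)=|xw|^2-\omega_w,\qquad g_w(x)=\pi_w(x)-\min_{u\in W}\pi_u(x),\qquad C_w=\{x\in\Sigma:g_w(x)=0\}.$$
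We record four elementary facts.

- The difference $\pi_u-\pi_w$ is affine, with gradient $2(w-u)$.
- At the point $w$, the node $w$ is the only minimizer of the power.
- We have $C_w\subset B(w,(1+\eta)\rho)$, so Lemma 2 gives $\operatorname{conv}C_w\subset\Sigma^{5\rho^2}$.
- If $|xw|\le2.5\rho$ and $|uw|>6\rho$, then $\pi_u(x)-\pi_w(x)>\rho^2$. We call such a node $u$ *far* from $w$.

For $x\in\Sigma$ and a constant $\beta\le\eta$, let $\sigma(x)=\{w\in W:g_w(x)\le\beta\rho^2\}$ be the set of nodes that nearly tie at $x$. They all lie within $2\rho$ of $x$.

**Lemma 8.** *There are a constant $\beta\in(0,\eta]$, depending only on $k$ and $\eta$, and a choice of weights with the following property. For every $x\in\Sigma$, the set $\sigma(x)$ has at most $k+1$ nodes, and*
$$\Big|\sum_{w\in\sigma(x)}a_w w\Big|\ge\beta\rho\,|a|\qquad\text{whenever }\sum_{w\in\sigma(x)} a_w=0 .$$

*Proof.* A *candidate* is a set of $2$ to $k+2$ nodes with diameter at most $4\rho$. Projecting onto a tangent space and applying a packing argument shows that each node lies in at most $N=N(k,\eta)$ candidates.

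Call a candidate $\sigma$ a *sliver* if some unit vector $a\in\mathbb R^\sigma$ has $\sum a_w=0$ and $|\sum a_ww|\le\beta\rho$. For each sliver, fix such an $a$ and a node $w_\sigma\in\sigma$. The function $A_\sigma=\sum a_w\pi_w$ is affine, and its gradient has norm at most $2\beta\rho$.

Choose the weights independently and uniformly. Some $|a_w|$ is at least $1/\sqrt{k+2}$, so the event $|A_\sigma(w_\sigma)|\le6k\beta\rho^2$ has probability at most $48k\beta\sqrt{k+2}/\eta^2$. It shares weights with at most $(k+2)N$ other such events. The Lovász Local Lemma [14] says that events of probability at most $p$, each mutually independent of all but $\Delta$ others, can all be avoided if $ep(\Delta+1)\le1$. Fix $\beta$ small enough for this, and fix weights that avoid all the events.

No sliver $\sigma$ is a subset of $\sigma(x)$. Otherwise $|A_\sigma(x)|=|\sum a_wg_w(x)|\le\sqrt{k+2}\,\beta\rho^2$, and hence $|A_\sigma(w_\sigma)|\le(\sqrt{k+2}+4)\beta\rho^2\le6k\beta\rho^2$.

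On the other hand, any $k+2$ nodes of $\sigma(x)$ would form a sliver. Their projections onto $T_x\Sigma$ are affinely dependent, and their distances from $T_x\Sigma$ are at most $2\rho^2$ by (1). Both claims follow. ∎

The next lemma straightens the bisectors of the nodes that nearly tie.

**Lemma 9.** *Let $x\in\Sigma$, and let $D$ be the ball of radius $4\rho$ in $T_x\Sigma$. There is a $C^1$ embedding $G:D\to\Sigma$ with $G(0)=x$ and $\|DG-I\|=O(\rho)$, whose image includes $\Sigma\cap B(x,3\rho)$, such that*
$$(\pi_u-\pi_w)(G(y))=(\pi_u-\pi_w)(x+y)\qquad\text{for all }u,w\in\sigma(x).$$
*Moreover, for $w_0\in\sigma(x)$, the linear map $Ay=\big(2(w_0-w)\cdot y\big)_{w\in\sigma(x)\setminus\{w_0\}}$ on $T_x\Sigma$ has a right inverse $A^+$ of norm at most $1/(\beta\rho)$.*

*Proof.* The nodes of $\sigma(x)$ lie within $2\rho^2$ of $T_x\Sigma$. So their projections satisfy the inequality of Lemma 8 with $\beta/2$ in place of $\beta$. Hence $|A^{\mathsf T}a|\ge\beta\rho|a|$ for all $a$, which gives $A^+$.

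Extend $A$ to $\mathbb R^d$ by the same formula; the extension has norm at most $8\sqrt k\rho$. With $f$ from Lemma 1, define $\Psi(y)=y+A^+Af(y)$ for $|y|\le5\rho$. Then $\Psi(0)=0$ and $\|D\Psi-I\|=O(\rho)$. So $\Psi$ is a $C^1$ embedding, its image includes $D$, and it maps the ball of radius $3\rho$ into $D$.

Put $G(y)=x+y'+f(y')$, where $y'=\Psi^{-1}(y)$. Then $A(G(y)-x)=A\Psi(y')=Ay$, which is the required identity. ∎

Let $\mu=\beta^2/(100k)$ and $\kappa=\mu/24$. We now show that every near tie can be turned into an exact tie that has a margin around it.

**Lemma 10.** *Let $\tau\subset W$ be nonempty. Suppose that some $x\in\Sigma$ has $g_w(x)\le\mu\rho^2$ for all $w\in\tau$. Then some $z\in\Sigma$ has $g_w(z)=0$ for all $w\in\tau$ and $g_u(z)\ge\mu\rho^2$ for all $u\notin\tau$.*

*Proof.* Fix $w_0\in\tau\subset\sigma(x)$. We seek $z$ at which $\pi_w-\pi_{w_0}$ is zero for $w\in\tau$, and equals $g_w(x)+\mu\rho^2$ for $w\in\sigma(x)\setminus\tau$. These targets differ from the values at $x$ by at most $2\mu\rho^2$ each. By Lemma 9, they are attained at a point $z=G(y)$ with $|y|\le2\sqrt k\,\mu\rho/\beta\le\beta\rho/50$. Thus $|xz|\le\beta\rho/25$.

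If $u\notin\sigma(x)$ is not far from $w_0$, then
$$(\pi_u-\pi_{w_0})(z)\ge(\beta-\mu)\rho^2-12\rho\,|xz|\ge\mu\rho^2.$$
Far nodes satisfy this bound automatically. ∎

**Theorem 11.** *With the weights of Lemma 8, let $T$ be the nerve of the sets $C_w$.*

1. *The convex sets $(\operatorname{conv}C_w)^{\kappa\rho}$ also have nerve $T$.*
2. *There is a homeomorphism $h:|T|\to\Sigma$ that fixes every node $w$ and maps the closed star of $w$ in the barycentric subdivision of $T$ onto $C_w$.*

*Proof.* Suppose that the sets $(\operatorname{conv}C_w)^{\kappa\rho}$, $w\in\tau$, have a common point. Let $x$ be its nearest point on $\Sigma$. As $5\rho^2\le\kappa\rho$, the point $x$ is within $3\kappa\rho$ of $\operatorname{conv}C_w$ for each $w\in\tau$.

Let $u$ minimize the power at $x$. Then $|uw|\le4\rho$, and $\pi_w-\pi_u\le0$ on $\operatorname{conv}C_w$. Hence $g_w(x)\le24\kappa\rho^2=\mu\rho^2$. By Lemma 10, $\tau\in T$. This proves the first claim.

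For the second, let $\tau\in T$ and $C_\tau=\bigcap_{w\in\tau}C_w$. Let $z\in C_\tau$ be the point supplied by Lemma 10, and fix $w\in\tau$. Let $E$ be the flat on which the powers of the nodes of $\tau$ agree. Define $F$ and $F^\circ$ as in Lemma 3 from the functions $\pi_u-\pi_w$, $u\notin\tau$, on $E$. Then $C_\tau=\Sigma\cap F\subset B(z,2.2\rho)$.

The face $F$ has a core:
$$E\cap B(z,\kappa\rho)\subset F^\circ .$$
Indeed, on this ball $\pi_u-\pi_w\ge\mu\rho^2-12\kappa\rho^2>0$ if $u\notin\tau$ is not far from $w$, and far nodes impose no constraint.

Apply Lemma 9 at $z$. It shows that $G^{-1}(E)=D\cap L$ for a linear subspace $L$ of dimension $k+1-|\tau|$. If $L=\{0\}$, then $C_\tau=\{z\}$. Otherwise, restrict $G$ to $D\cap L$. The boundary of this ball maps outside $B(z,3\rho)$, so its image misses $F$. For $y\in D\cap L$, the point $G(y)-DG(y)\,y$ lies in $E$ and within $O(\rho^2)$ of $z$. So it lies in the core.

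By Lemma 3, $C_\tau$ is a closed ball of dimension $k+1-|\tau|$. Its interior is the set where the minimizers are exactly the nodes of $\tau$, and its boundary is the union of the sets $C_{\tau'}$ with $\tau'\supsetneq\tau$.

The sets $C_\tau$ therefore form a regular cell decomposition of $\Sigma$ whose face poset is the reverse of that of $T$. A regular cell complex is homeomorphic to the order complex of its face poset, by coning each cell from a chosen interior point [6]; compare [13]. Here the order complex is the barycentric subdivision of $T$. Choosing $w$ as the interior point of $C_w$ gives $h$. ∎

**Corollary 12.** *Every closed $C^2$ submanifold of $\mathbb R^d$ is nicely triangulable, with a constant $c$ that depends only on its dimension.*

*Proof.* Take $\eta=1/10$, and let $W$ be a maximal subset of $\Sigma$ with pairwise distances at least $\rho$. In Theorem 11, $h(\tau)\subset\bigcup_{w\in\tau}C_w$, which lies within $3\rho$ of any point of $C_\tau$. The other conditions are immediate from the theorem. So $T$ is $(3\rho,\kappa\rho)$-nice for every small $\rho$. ∎

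## 6 Hypersurfaces have polyhedral models with few facets

The constant $\beta$ above is tiny when $k$ is large, because there are so many slivers to avoid. For a hypersurface we need not avoid any. This section builds a polyhedron from a power diagram of poles, with constants that do not involve $k$.

Let $d=k+1$ and $0<\delta\le1/80$. Let $W$ be a maximal subset of $\Sigma$ with pairwise distances at least $\delta$, so that $\Sigma\subset W^\delta$. For $w\in W$, define
$$q_w^\pm(x)=|x\,o_w^\pm|^2-\tfrac1{16}+c_w^\pm=|xw|^2\mp\tfrac12\,n_w\cdot(x-w)+c_w^\pm .$$
Choose the constants $c_w^\pm\in[0,\delta^2/100]$ so that any poles whose functions agree at a point are affinely independent. This excludes only finitely many hyperplanes of choices. Let
$$f^\pm=\min_{w\in W}q_w^\pm,\qquad P=\{x:f^+(x)=f^-(x)\}.$$
Then $P$ is the union of the convex sets $C_{ww'}$ on which $q_w^+=q_{w'}^-=\min\{f^+,f^-\}$. We call the nonempty ones *facets*.

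**Lemma 13.** *The polyhedron $P$ is homeomorphic to $\Sigma$, and their Hausdorff distance is at most $t_0=2.6\,\delta^2$. If $x\in C_{ww'}$, then $w$ and $w'$ lie within $2.3\,\delta$ of the point of $\Sigma$ nearest $x$. Each $w\in W$ is the first index of at most $11^k$ facets.*

*Proof.* Let $p\in\Sigma$, $w\in W$, and $s=|pw|$. By (1), and with $b^\pm$ as in Lemma 4,
$$\tfrac34s^2\le q_w^\pm(p)\le\tfrac54s^2+\tfrac{\delta^2}{100},\qquad q_w^\pm(p+tn_p)=q_w^\pm(p)+t^2\mp t\,b^\pm. \tag{3}$$

First let $x$ be outside $\Sigma$ at distance $t\ge t_0$, with a nearest point $p$, so that $x=p+tn_p$. Each inner pole is inside $\Sigma$ at distance $1/4$ from it, so $f^-(x)\ge t^2$. Taking a node within $\delta$ of $p$ in (3) gives
$$f^+(x)\le t^2+1.26\,\delta^2-0.499\,t<t^2 .$$
Thus $f^->f^+$ at $x$. Symmetrically, $f^-<f^+$ at inside points whose distance from $\Sigma$ is at least $t_0$.

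Next let $x=p+tn_p$ with $|t|\le t_0$. A node within $\delta$ of $p$ shows that $f^\pm(x)\le t^2+2.57\,\delta^2$. Every node satisfies
$$q_w^\pm(x)\ge t^2+\tfrac34s^2-t_0\big(\tfrac12+s^2\big)\ge t^2+0.749\,s^2-1.3\,\delta^2 .$$
So any node attaining $f^+(x)$ or $f^-(x)$ has $s\le2.3\,\delta$.

By Lemma 4, $T_p\Sigma$ separates the poles of every such node; that is, $b^\pm>0$. By (3), $f^--f^+$ is strictly increasing along the normal segment $|t|\le t_0$. It therefore vanishes exactly once on that segment. The nearest-point map is a continuous bijection from the compact set $P$ to $\Sigma$, hence a homeomorphism.

Finally, if $C_{ww'}$ is a facet, then $|ww'|\le4.6\,\delta$. By (1), nodes this close to $w$ lie within $0.14\,\delta$ of $T_w\Sigma$. Their projections onto $T_w\Sigma$ are therefore at least $0.96\,\delta$ apart. There are at most $(1+9.2/0.96)^k\le11^k$ of them. ∎

**Lemma 14.** *$P$ has no critical value in $(0,1/50)$.*

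*Proof.* Let $0<s=d(x,P)<1/50$, and let $p$ be the point of $\Sigma$ nearest $x$. By symmetry, assume that $f^->f^+$ at $x$. Then the same inequality holds throughout the open ball of radius $s$ about $x$.

Let $y$ be a nearest point of $P$. Near $y$, the function $f^--f^+$ is piecewise affine, with gradients $2(o_w^+-o_{w'}^-)$ for facets $C_{ww'}$ containing $y$. By Lemma 13, these nodes $w$ and $w'$ are within $1/2$ of $p$. By Lemma 4, every such gradient has a positive inner product with $n_p$, and hence with every vector $n$ close to $n_p$.

For such an $n$ and small $t>0$, we have $f^-<f^+$ at $y-tn$, so that point is outside the open ball. It follows that $(x-y)\cdot n\ge0$. As this holds for all $n$ near $n_p$, we get $(x-y)\cdot n_p>0$. This is true of every nearest point $y$, so $x$ is not in their convex hull. ∎

The nerve of the facets can have dimension greater than $k$, but the excess is easy to collapse. The matching below is modeled on one that Kozlov [19] uses for lattices.

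**Lemma 15.** *The nerve $Z$ of the facets collapses onto a triangulation of $\Sigma$.*

*Proof.* Let $X$ be the complex whose simplices are the sets of poles that simultaneously attain $\min\{f^+,f^-\}$ at some point. Such poles are affinely independent. By moving the point slightly, we can therefore make any nonempty subset of them the exact set of minimizers.

Hence the faces of $P$ correspond, with inclusions reversed, to the simplices $\sigma^+\cup\sigma^-$ of $X$ that have a nonempty set $\sigma^+$ of outer poles and a nonempty set $\sigma^-$ of inner poles. Slicing $|X|$ halfway between the two kinds of poles gives a complex $Q$ whose cells are the products $\sigma^+\times\sigma^-$. The face posets of $P$ and $Q$ are reverses of each other, so their barycentric subdivisions are isomorphic. Thus $|Q|$ is homeomorphic to $\Sigma$.

The vertices of $Q$ are the pairs $(w,w')$ that index facets. A set $S$ of pairs belongs to $Z$ exactly when it lies in one cell of $Q$. Order $W$ linearly, and order the pairs coordinatewise. The chains in $Z$ form a subcomplex $T$. It is the standard staircase triangulation of each product, so $T$ triangulates $Q$.

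Given $S\in Z\setminus T$, repeatedly strip off its least element for as long as it has one. A nonempty set $R(S)$ with no least element remains. An element $a$ is stripped exactly when every element of $S$ that is at most $a$ is comparable to all of $S$. Consequently $S\subset S'$ implies $R(S)\subset R(S')$.

Let the value of $S$ be $|R(S)|$, and let $u(S)$ be the coordinatewise minimum of $R(S)$. The pair $u(S)$ lies in every cell of $Q$ that contains $S$. It is below all of $R(S)$, is not in $R(S)$, and is at least every stripped element. So adding or removing it leaves $R(S)$ unchanged. By Lemma 5, $Z\searrow T$. ∎

## 7 The Čech complex collapses onto a triangulation of $\Sigma$

We can now prove the two collapse theorems. In each, one triangulation serves for all scales and for both complexes.

**Theorem 16.** *For every $k\ge1$ and $\lambda\in(1,2]$ there is an $\epsilon_0>0$ with the following property. Let $\Sigma$ be a closed $C^2$ $k$-manifold in any $\mathbb R^d$, and let $V$ be an $(\epsilon,\nu)$-sample with $\epsilon\le\epsilon_0\operatorname{rch}\Sigma$. Then there is a triangulation $T$ of $\Sigma$ such that*

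- *$\operatorname{Cech}(V,\alpha)\searrow T$ whenever $\lambda(\epsilon+3\nu)\le\alpha\le\operatorname{rch}\Sigma-2\epsilon$, and*
- *$\operatorname{Rips}(V,\alpha)\searrow T$ whenever $13\epsilon\le\alpha\le0.7\operatorname{rch}\Sigma$.*

*Proof.* Put
$$\eta=\frac{\lambda-1}{10},\qquad\rho=\frac{\epsilon+\nu}{1-\eta}<3\epsilon,\qquad\alpha_0=\lambda(\epsilon+3\nu)\le8\epsilon .$$
For small $\epsilon$, Lemma 6 collapses both complexes onto $\operatorname{Cech}(V,\alpha_0)$.

Project each site to its nearest point on $\Sigma$. Let $W$ be a maximal subset of the projections with pairwise distances at least $\eta\rho$. Then $\Sigma\subset W^\rho$, and each node $w$ has its own site $v_w$ within distance $\nu$. Apply Theorem 11 to $W$, and let $P$ be the union of the sets $\operatorname{conv}C_w$. Then $\Sigma\subset P\subset\Sigma^\theta$ with $\theta=5\rho^2$.

The set $\operatorname{conv}C_w$ lies within $(1+\eta)\rho+\nu\le(1+3\eta)(\epsilon+\nu)+\nu$ of $v_w$. So it lies in $B(v_w,\alpha_0-\gamma)$ with $\gamma=\nu+7\eta\epsilon$. For small $\epsilon$ we have $\gamma>\nu+2\theta+4\alpha_0^2$. Also $s_0=\kappa\rho<\gamma$, since $\kappa\le\eta$.

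If $s<\gamma$ is a critical value of $P$, then $\Sigma\subset P$ and Lemma 2 give $s\le\theta+s^2$. Hence $s\le2\theta\le s_0$ for small $\epsilon$. By Lemma 7, $\operatorname{Cech}(V,\alpha_0)$ collapses onto the nerve of the sets $(\operatorname{conv}C_w)^{\kappa\rho}$. By Theorem 11, that nerve is a triangulation of $\Sigma$. ∎

**Theorem 17.** *Let $\Sigma$ be a closed $C^2$ hypersurface in $\mathbb R^d$, for any $d\ge2$. Let $V$ be a finite set within Hausdorff distance $\epsilon\le\operatorname{rch}\Sigma/2000$ of $\Sigma$. Then there is a triangulation $T$ of $\Sigma$ such that*

- *$\operatorname{Cech}(V,\alpha)\searrow T$ whenever $100\epsilon\le\alpha\le\operatorname{rch}\Sigma-2\epsilon$, and*
- *$\operatorname{Rips}(V,\alpha)\searrow T$ whenever $100\epsilon\le\alpha\le0.7\operatorname{rch}\Sigma$.*

*Proof.* Take $\nu=\epsilon$ and $\alpha_0=100\epsilon$. Lemma 6 collapses both complexes onto $\operatorname{Cech}(V,\alpha_0)$. Build $W$ and $P$ as in Section 6, with $\delta=25\epsilon\le1/80$. Then $t_0\le\epsilon$.

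We must find a separate site for each facet. Let $w\in W$. By Lemma 1, each point in the ball of radius $11\epsilon$ in $T_w\Sigma$ is the projection of a point of $\Sigma\cap B(w,11.1\epsilon)$. That point is within $\epsilon$ of a site in $B(w,12.1\epsilon)$. So the balls of radius $\epsilon$ about the projections of these sites cover a $k$-ball of radius $11\epsilon$. Comparing volumes shows that $B(w,12.1\epsilon)$ contains at least $11^k$ sites.

These balls are disjoint for distinct nodes. By Lemma 13, we can therefore assign distinct sites to the facets, giving $C_{ww'}$ a site in $B(w,12.1\epsilon)$. Each facet lies within $2.3\,\delta+\epsilon+12.1\epsilon\le71\epsilon$ of its site.

Apply Lemma 7 with $\theta=\epsilon$, $\gamma=29\epsilon$, and $s_0=0$. Its hypotheses hold because $\nu+2\theta+4\alpha_0^2\le23\epsilon$, and because $\gamma<1/50$, so Lemma 14 excludes critical values. Thus $\operatorname{Cech}(V,\alpha_0)$ collapses onto the nerve of the facets. By Lemma 15, that nerve collapses onto a triangulation of $\Sigma$. ∎

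Like the theorem of Attali and Lieutier, these are existence results, and the choice of collapses uses $\Sigma$. The complex $T$ is abstract; we do not claim that its straight-line realization on the sites is embedded. We also do not know whether the constant $\epsilon_0$ of Theorem 16 can be made independent of $k$ in codimension two or more.
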